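\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pr}{\operatorname{pr}}

\title{Bilinear expansions of multivariate hyperbolic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of van de Bult, Rains and Stokman, the univariate hyperbolic hypergeometric function is a sum of two products of trigonometric hypergeometric functions whose bases are related by modular inversion. We prove that every convergent hyperbolic hypergeometric integral, in any dimension, is meromorphic in its parameters and has a finite bilinear expansion. For a state integral with independent parameters, the least number of terms is exactly the number of solutions of its Bethe equations, as the holomorphic block conjecture predicts. For the Selberg integral of type $BC_n$ with $2s+2$ parameters we give an explicit expansion with $\binom{n+s-1}{n}$ terms, and one with $\binom{n+s-2}{n}$ terms under the balancing condition. We show that both numbers are optimal. In particular, the $n$-dimensional hyperbolic hypergeometric function with $E_7$-symmetry needs exactly $n+1$ terms.
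\end{abstract}

\maketitle

\section{Introduction}

Up to a Gaussian, the hyperbolic gamma function is a quotient of two infinite products, one in the base $q=e^{2\pi i\tau}$ and one in the base $\tq=e^{-2\pi i/\tau}$. A basic question on hyperbolic special functions is whether this separation of the bases survives integration. Stokman \cite{St1} showed how it does for the hyperbolic beta integrals, by folding the contour onto a circle. Van de Bult, Rains and Stokman \cite[Thm.~6.1]{BRS} extended the method to the univariate hyperbolic hypergeometric function with $E_7$-symmetry. They wrote it as a sum of two terms, each the product of a Gaussian, a trigonometric integral in base $q$, and a sum of two very-well-poised ${}_{10}\phi_9$ series in base $\tq$.

The same question arises for the state integrals of quantum topology \cite{AK} and for partition functions of three-dimensional gauge theories. Following Pasquetti \cite{Pa}, Beem, Dimofte and Pasquetti \cite{BDP} conjectured that these integrals are finite bilinear sums of ``holomorphic blocks'', with one term for each solution of the associated Bethe equations; see also \cite[\S 7]{Di}. Such expansions have been derived by residue calculus and localization for many gauge theories, e.g. in \cite{Pa}, \cite{BP}. They have been proved for families of one-dimensional integrals \cite{GK}, \cite{GW}, \cite{GRW}, and for particular higher-dimensional ones \cite{St2}, \cite{Wh}. We know of no earlier proof for arbitrary integrals.

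In this paper we settle the existence of the expansion in general, and we determine its length in two main cases.

First we consider state integrals of any dimension, with an arbitrary integral quadratic form and arbitrary integral linear forms. We prove that such an integral continues meromorphically to all values of its parameters and equals $\sum_{i=1}^r f_i\widetilde f_i$, where the $f_i$ and $\widetilde f_i$ solve rational difference systems in base $q$ and base $\tq$ respectively. The least possible $r$ is the number of solutions of the Bethe equations (Theorem \ref{main}). It follows that every convergent hyperbolic hypergeometric integral, for any root system and with or without balancing conditions, has a finite expansion (Corollary \ref{general}).

Next we consider the hyperbolic Selberg integrals of type $BC_n$ with $2s+2$ parameters, see \cite{Ra}. For these we give explicit expansions in trigonometric Selberg integrals and multiple very-well-poised series (Theorems \ref{unbalanced} and \ref{balanced}). They have $\binom{n+s-1}{n}$ terms in general and $\binom{n+s-2}{n}$ terms in the balanced case. For generic coupling no shorter expansions exist (Theorem \ref{optimal}). The expansion of \cite[Thm.~6.1]{BRS} is the balanced case $n=1$, $s=3$.

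Our results concern a fixed $\tau$. The conjecture in \cite{BDP} predicts in addition that the two families of factors come from the same functions of the base, taken on the two sides of the unit circle. We do not prove this, and the factors in Theorem \ref{main} are not given by explicit formulas.

The proof of Theorem \ref{main} does not close contours. It uses wave packet estimates in the spirit of H\"ormander's global wave front set \cite{Ho}, the dimension count from the theory of holonomic functions \cite{WZ}, and the passage from difference equations to vector bundles, as in \cite{Pr}. Our count of the terms follows the semiclassical count of vacua in gauge theory \cite{IS}. The explicit formulas combine Stokman's folding \cite{St1}, \cite{St2} with the interpolation functions and the coboundary operator of Ito and Noumi \cite{IN1}, \cite{IN2}. The two binomial coefficients occur in these last two papers as ranks of the corresponding trigonometric and elliptic difference systems.

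The paper is organized as follows. Section 2 relates the length of an expansion to the rank of a matrix of translates. In Section 3 we compute this rank for state integrals. Section 4 contains the explicit expansions of type $BC_n$, and Section 5 their optimality.

\subsection{Notation}

We write $e(x)=\exp(2\pi ix)$ and $\N=\Z_{\geq0}$. We fix $\tau$ in the upper half plane and set
\[
q=e(\tau),\quad \tq=e(-1/\tau),\quad \omega=\tfrac12(1+\tau),\quad \Lambda=\Z+\Z\tau,\quad b=\sqrt{\tau},\quad \kappa=-ib,
\]
with $0<\arg b<\pi/2$. Thus $e(\kappa t)=e^{2\pi bt}$ and $e(\kappa t/\tau)=e^{2\pi t/b}$. As usual $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $\theta(a;q)=(a;q)_\infty(q/a;q)_\infty$. Several arguments, or signs $\pm$ inside an argument, indicate a product over all of them. In estimates, $c$ and $C$ are positive constants which may change from line to line.

\section{Bilinear expansions}

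\subsection{The hyperbolic gamma function}

Define
\begin{equation}\label{defgamma}
\phi(x)=\frac{(\tq e(x/\tau);\tq)_\infty}{(e(x);q)_\infty},\qquad
\Gamma(x)=e(-B(x)/4)\phi(x),\qquad B(x)=\frac{(x-\omega)^2}{\tau}-\frac{1+\tau^2}{12\tau}.
\end{equation}
If $\tau=\omega_1/\omega_2$, then $1/\Gamma(\omega+ix/\omega_2)$ is Ruijsenaars' function $G(x;\omega_1,\omega_2)$, by Shintani's product formula \cite[\S 6.1]{BRS}. The poles of $\phi$ are simple and form the set $-\N-\N\tau$. We have
\begin{equation}\label{funceq}
\phi(x+\tau)=(1-e(x))\phi(x),\quad \phi(x+1)=(1-e(x/\tau))\phi(x),\quad \phi(x)\phi(2\omega-x)=e(B(x)/2).
\end{equation}
The last identity says that $\Gamma(x)\Gamma(2\omega-x)=1$. It is Jacobi's inversion formula, which we also use in the form
\begin{equation}\label{jacobi}
\langle x\rangle=\mathrm{const}\cdot e(x^2/2\tau)[x],\qquad [x]:=e(-x/2)\theta(e(x);q),\qquad \langle x\rangle:=e(-x/2\tau)\theta(e(x/\tau);\tq).
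\end{equation}
Both $[x]$ and $\langle x\rangle$ are odd. By \eqref{defgamma} and \eqref{funceq},
\begin{equation}\label{asymp}
|\Gamma(u+\kappa t)|\asymp\exp\bigl(\pi|t|\,\Re((u-\omega)/b)\bigr),\qquad t\to\pm\infty.
\end{equation}

\subsection{The rank of a meromorphic function}

A \emph{bilinear expansion} of a meromorphic function $Z$ on $\C^m$ is an identity $Z=\sum_{i=1}^r f_i\widetilde f_i$ of meromorphic functions in which the $f_i$ are $\Z^m$-periodic and the $\widetilde f_i$ are $\tau\Z^m$-periodic. So $f_i(p)$ depends only on the variables $e(p_j)$, and $\widetilde f_i(p)$ only on the variables $e(p_j/\tau)$.

We call a function \emph{$q$-holonomic} if its translates by $\tau\Z^m$ span a finite dimensional space over the rational functions in the $e(p_j)$. We define \emph{$\tq$-holonomic} in the same way, using $\Z^m$ and the $e(p_j/\tau)$. An expansion is \emph{holonomic} if the $f_i$ are $q$-holonomic and the $\widetilde f_i$ are $\tq$-holonomic. The \emph{rank} of $Z$ is the rank, over the field of meromorphic functions, of
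\[
H=(H_{kl})_{k,l\in\Z^m},\qquad H_{kl}(p)=Z(p+k+l\tau).
\]

We use the same terms \emph{at level $d$}, for a positive integer $d$, when they are applied to $Z(dp)$. By \eqref{jacobi}, a Gaussian $e(Q(p)/\tau)$, with $Q$ a polynomial of degree at most two with rational quadratic part, has an expansion with one term at some level. Allowing a level therefore allows a Gaussian factor in each term, as in \cite{BRS}.

\begin{lemma}\label{ranklemma}
{\bf a)} If $Z$ has a bilinear expansion with $r$ terms, then its rank is at most $r$.

{\bf b)} Let $Z$ have finite rank $r$, and let $\vartheta Z$ be entire for some nonzero entire $\Z^m$-periodic function $\vartheta$. Then $Z$ has a bilinear expansion with $r$ terms. It can be chosen holonomic if $Z$ is both $q$-holonomic and $\tq$-holonomic.
\end{lemma}

\begin{proof}
Part a) follows from $H_{kl}(p)=\sum_i\widetilde f_i(p+k)f_i(p+l\tau)$.

For b), consider the rows $v_k=((\vartheta Z)(p+k+l\tau))_{l}$ as global sections of the sheaf $\prod_l\mathcal O$, and let $\mathcal F$ be the $\mathcal O$-module they generate. Projection onto $r$ suitable coordinates embeds $\mathcal F$ in $\mathcal O^r$. A subsheaf of a coherent sheaf which is generated by global sections is coherent, by the Noether property \cite[Ch.~5]{GR}. So $\mathcal F$ is coherent of rank $r$.

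Let $k+l'\tau\in\Lambda^m$ send a section $(v^l(p))_l$ to $(v^{l-l'}(p+k+l'\tau))_l$. Then $\Z^m$ permutes the $v_k$ and $\tau\Z^m$ fixes them. Hence $\mathcal F$ descends to a coherent sheaf on the projective variety $\C^m/\Lambda^m$. This sheaf is algebraic \cite{Se}, so it has $r$ meromorphic sections which generically form a basis. By invariance, their pull-backs have the form $v^{(i)}=((\vartheta f_i)(p+l\tau))_l$ with $f_i$ meromorphic and $\Z^m$-periodic. Write $v_0=\sum_i\widetilde f_iv^{(i)}$. The coefficients are meromorphic by Cramer's rule, and they are $\tau\Z^m$-periodic because $\tau\Z^m$ fixes $v_0$. The coordinate $l=0$ gives the expansion.

A linear relation among the $Z(p+l\tau)$ with $\Z^m$-periodic coefficients is a relation among the coordinates of every $v_k$. It therefore holds for the $f_i$. A relation among the $Z(p+k)$ with $\tau\Z^m$-periodic coefficients is a relation among the $v_k=\sum_i\widetilde f_i(p+k)v^{(i)}$, so it holds for the $\widetilde f_i$. This proves the last claim.
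\end{proof}

\section{State integrals}

\subsection{The expansion theorem}

Let $K$ be a symmetric integral $n\times n$ matrix and let $\ell_1,\ldots,\ell_J\in\Z^n$ span $\R^n$. Put $M=J+n$. For $p=(u,\zeta)\in\C^J\times\C^n=\C^M$ the \emph{state integral} is
\[
Z(p)=\int_{\kappa\R^n}e\Bigl(\frac{2\zeta\cdot x-x\cdot Kx}{2\tau}\Bigr)\prod_{j=1}^J\phi(u_j+\ell_j\cdot x)\,dx.
\]
By \eqref{asymp} it converges absolutely on the convex open set $\mathcal D$ given by
\[
\Re(u_j/b)>0,\qquad \Re(\zeta\cdot v/b)+\sum_j\Re\bigl((u_j-\omega)/b\bigr)\max(\ell_j\cdot v,0)<0\quad(0\neq v\in\R^n).
\]
This set contains the point $u_j=\omega/2$, $\zeta=\frac\omega4\sum_j\ell_j$. It would be empty if the $\ell_j$ did not span.

Let $r_0$ be the number of solutions $z\in(\C^\times)^n$, with $a_jz^{\ell_j}\neq1$ for all $j$, of the \emph{Bethe equations}
\begin{equation}\label{bethe}
\prod_{k=1}^nz_k^{K_{ik}}=\xi_i\prod_{j=1}^J\bigl(1-a_jz^{\ell_j}\bigr)^{\ell_{ji}},\qquad i=1,\ldots,n,
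\end{equation}
for generic $(a,\xi)\in(\C^\times)^M$.

\begin{thm}\label{main}
The state integral $Z$ extends to a meromorphic function on $\C^M$ of rank $r_0$. It has a holonomic bilinear expansion with $r_0$ terms, and no bilinear expansion with fewer terms.
\end{thm}

The theorem follows from Lemma \ref{ranklemma} and Propositions \ref{continuation} and \ref{rankprop} below.

\subsection{Wave packets}

Let $\mathcal T$ be the space spanned by the functions $P(t)e^{Q(t)}$ on $\R^M$, where $P$ is a polynomial and $Q$ is a polynomial of degree two whose quadratic part has negative definite real part. Let $\mathcal T'$ be the space of all antilinear functionals on $\mathcal T$, with pairing $(\,\cdot\mid\cdot\,)$ extending the $L^2$ inner product. It contains the continuous functions of exponential growth, the tempered distributions, and the delta functions at complex points. For $w=(y,\eta)\in\C^M\times\C^M$ put
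\[
X_w=\eta\cdot t-\frac1{2\pi i}\,y\cdot\partial_t,\qquad (T_wF)(t)=e\bigl(\eta\cdot(t-y/2)\bigr)F(t-y),\qquad \{w,w'\}=\eta\cdot y'-y\cdot\eta'.
\]
We also need the unitary operator
\[
(\cU F)(v,\xi)=\int_{\R^n}F\bigl((v_j+\ell_j\cdot x)_{j},x\bigr)\,e(x\cdot Kx/2-\xi\cdot x)\,dx,\qquad (v,\xi)\in\R^J\times\R^n.
\]
These operators and their adjoints preserve $\mathcal T$, so they act on $\mathcal T'$.

The operator $\cU$ is composed of a unimodular substitution, multiplication by a Gaussian, and a partial Fourier transform. Hence $\cU X_w=X_{\sigma w}\cU$ and $\cU T_w=T_{\sigma w}\cU$ for a matrix $\sigma\in \mathrm{Sp}(2M,\Z)$. Let $\pr w$ be the $y$-part of $\sigma w$. If $y',\eta'$ denote the last $n$ coordinates of $y,\eta$, then
\begin{equation}\label{pr}
\pr w=\Bigl((y_j-\ell_j\cdot y')_{j\leq J},\ \eta'+Ky'+\sum_{j\leq J}\eta_j\ell_j\Bigr).
\end{equation}

Fix $p^0=(u^0,\zeta^0)\in\mathcal D$ and put $\cZ(t)=\kappa^{-n}Z(p^0+\kappa t)$. By Fubini's theorem $\cZ=\cU\Psi$, where
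\[
\Psi=\psi_1\otimes\cdots\otimes\psi_M,\qquad \psi_j(t)=\phi(u_j^0+\kappa t)\quad(j\leq J),\qquad \psi_{J+i}(t)=e^{2\pi\zeta_i^0t/b}.
\]

A \emph{window} is a polynomial multiple of $e^{-\pi t\cdot t}$. For a window $h$ and real $w$ we set $V_hF(w)=(F\mid T_wh)$. Let $h_0$ be the Gaussian window of norm one. If $F$ or $\cU F$ is a continuous function of exponential growth, then in $\mathcal T'$ we have
\begin{equation}\label{inversion}
\cU F=\int_{\R^{2M}}V_{h_0}F(w)\;T_{\sigma w}\cU h_0\;dw.
\end{equation}
To see this, apply the inversion formula for the short-time Fourier transform \cite[\S 3.2]{Gr} to the test function. Its transform has Gaussian decay, so Fubini's theorem applies. Since $\cU h_0$ is a Gaussian,
\begin{equation}\label{kernel}
|(T_{\sigma w}\cU h_0)(t)|\leq C_A\exp\bigl(C_A|w|-c\,|\Re t-\pr w|^2\bigr),\qquad |\Im t|\leq A.
\end{equation}

We say that an estimate holds \emph{near} $w^0\neq0$ if it holds on an open cone containing $w^0$. A function is \emph{negligible} there if it is $O(e^{-R|w|})$ for all $R$.

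To the univariate function $\psi(t)=\phi(u+\kappa t)$, with $\Re(u/b)>0$, we attach three \emph{legs} $\rho\in\Z^2$ and the following data:
\[
\begin{array}{c|ccc}
\rho&(-1,0)&(1,-1)&(0,1)\\ \hline
\psi_\rho&1&e\bigl(-\frac12(t+(u-\omega)/\kappa)^2\bigr)&\delta_{-u/\kappa}\\
\rho^*&(0,-1)&(0,1)&(-1,0)
\end{array}
\]
In each case $\{\rho^*,\rho\}=1$. Each leg carries a formal series
\begin{equation}\label{legseries}
\sum_{k,l\in\N}c_l\widetilde c_k\,T_{i(lb+k/b)\rho^*}\psi_\rho,\qquad c_0\widetilde c_0\neq0.
\end{equation}
For the first two legs it is the convergent expansion of $\psi$ at $-\infty$, respectively $+\infty$, given by \eqref{defgamma} and \eqref{funceq}. For the third it is $-2\pi i\sum_{t_0}\operatorname{Res}_{t_0}(\psi)\,\delta_{t_0}$. In all three cases the coefficients factor as shown, because of \eqref{defgamma}. Let $\psi_{\rho,R}$ be the partial sum over $\Re(lb+k/b)\leq R$. An exponential function $\psi$ is given the legs $\rho=\pm(1,0)$, with $\psi_{\rho,R}=\psi_\rho=\psi$.

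The terms of \eqref{legseries} are eigenvectors of $X_\rho$, and their eigenvalues lie in one coset of $\kappa^{-1}\Lambda$. By direct computation the transform $V_h$ of each term is
\begin{equation}\label{pure}
O\bigl(\exp(C|w|-c\operatorname{dist}(w,\R\rho)^2)\bigr).
\end{equation}

\begin{lemma}\label{onevar}
Let $\psi$ be one of the $\psi_j$. Then $V_h\psi=O(e^{C|w|})$, and $V_h\psi$ is negligible near each nonzero vector which is not a positive multiple of a leg. Near a leg $\rho$ we have $V_h(\psi-\psi_{\rho,R})=O(e^{(C-cR)|w|})$ for large $R$. The cones and the constants $c,C$ do not depend on $h$ and $R$.
\end{lemma}

\begin{proof}
The first claim holds since $\psi$ has exponential growth. For exponentials the rest is \eqref{pure}. Let $\psi=\phi(u+\kappa t)$.

For $\rho=(-1,0)$ and large $R$ we have $\psi-\psi_{\rho,R}=O(e^{2\pi Rt})$ on all of $\R$. So its transform is $O(e^{2\pi Ry})$. Together with \eqref{pure}, this proves the lemma near all vectors with $y<0$. The same argument with $\rho=(1,-1)$ covers $y>0$.

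On the cone $|\eta|>2|y|$ we move the contour in $(\psi\mid T_wh)$ to a pole-free line $\Im t=-R'\operatorname{sgn}\eta$. On this line $\psi=O(e^{(2\pi R'+C)|\Re t|})$, so the shifted integral is $O(e^{(2\pi R'+C)|y|-2\pi R'|\eta|})$. If $\eta<0$ no poles are crossed. If $\eta>0$ the residues give $V_h\psi_{(0,1),R}$, for a suitable $R'\geq R$.
\end{proof}

We view $\R^{2M}$ as a product of $M$ planes. A choice of a nonempty set $I\subseteq\{1,\ldots,M\}$, and of a leg $\rho_j$ of $\psi_j$ in the $j$th plane for each $j\in I$, defines a \emph{cell} $\alpha=\sum_{j\in I}\R_{>0}\rho_j$. The cells are disjoint, and we let $Y$ be their union together with $0$. Let $\Psi_{\alpha,R}$ be obtained from $\Psi$ by replacing $\psi_j$ by $(\psi_j)_{\rho_j,R}$ for all $j\in I$.

\begin{cor}\label{manyvar}
Let $\widehat D$ be a differential operator with polynomial coefficients. Near any $w^0\notin Y$ the function $V_{h_0}\widehat D\Psi$ is negligible. Near any $w^0\in\alpha$ we have $V_{h_0}\widehat D(\Psi-\Psi_{\alpha,R})=O(e^{(C-cR)|w|})$. The cones and the constants $c,C$ do not depend on $\widehat D$ and $R$.
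\end{cor}

\begin{proof}
The function $V_{h_0}\widehat DF$ is a finite sum of polynomials in $w$ times transforms $V_hF$ with product windows $h$. Near $w^0$ we have $|w_j|\geq c|w|$ for each plane in which $w_j^0\neq0$. Now apply Lemma \ref{onevar}, replacing the factors of $\Psi$ one at a time. Note that the lemma bounds $V_h\psi_{\rho,R}$ near $\rho$ by $O(e^{C|w|})$, with $C$ independent of $R$.
\end{proof}

\subsection{Meromorphic continuation and contiguous relations}

\begin{prop}\label{continuation}
The function $Z$ extends meromorphically to $\C^M$. There are finitely many nonzero $\xi_\alpha\in\Z^M$, and $c_\alpha\in\C$, such that $\prod_\alpha\theta(e(\xi_\alpha\cdot p-c_\alpha);q)\,Z(p)$ is entire. Moreover $Z$ is $q$-holonomic and $\tq$-holonomic, and it has finite rank.
\end{prop}

\begin{proof}
Let $P=\ker(\pr)$, a rational subspace of $\R^{2M}$. In each cell $\alpha$ which meets $P$ choose an integral vector $\rho_\alpha\in P$. Then $\sigma\rho_\alpha=(0,\xi_\alpha)$ with $\xi_\alpha\neq0$, and $\cU X_{\rho_\alpha}=(\xi_\alpha\cdot t)\,\cU$. The functional $\Psi_{\alpha,R}$ is a finite sum of eigenvectors of $X_{\rho_\alpha}$. Their eigenvalues form a finite set $F_{\alpha,R}$, contained in a coset of $\kappa^{-1}\Lambda$ which does not depend on $R$. Put
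\[
D_R(t)=\prod_\alpha\prod_{\mu\in F_{\alpha,R}}(\xi_\alpha\cdot t-\mu),\qquad \widehat D_R=\cU^{-1}D_R\,\cU=\prod_\alpha\prod_{\mu\in F_{\alpha,R}}(X_{\rho_\alpha}-\mu).
\]
The factors commute, so $\widehat D_R$ annihilates all these $\Psi_{\alpha,R}$. By Corollary \ref{manyvar} and compactness of the unit sphere of $P$,
\begin{equation}\label{nearP}
V_{h_0}\widehat D_R\Psi=O(e^{(C-cR)|w|})\quad\text{on an open cone containing }P\setminus\{0\}.
\end{equation}
Outside this cone $|w|\leq C|\pr w|$, and $V_{h_0}\widehat D_R\Psi$ grows at most exponentially. Now let $A>0$ and take $R$ large. By \eqref{kernel}, the integral \eqref{inversion} for $F=\widehat D_R\Psi$ converges to a holomorphic function of exponential growth on $|\Im t|<A$. This function continues $D_R\cZ$. The first two assertions follow.

Any finite relation $\sum_wc_wT_w\cU\Psi=0$ in $\mathcal T'$, with complex $w=(y,\eta)$, also holds for the meromorphic function $\cZ$. Indeed, multiply it by $\prod_wD_R(t-y)$ with $R$ large. Each term becomes a polynomial times $T_w(D_R\,\cU\Psi)$, and by Cauchy's theorem this functional is given by the function $T_w(D_R\cZ)$.

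Consider the operators $T_{ibw}$ with $w\in\Z^{2M}$. For $j\leq J$ the poles of $\psi_j$ lie in the lower half plane. So the relation $\psi_j(t+ib)=(1-e(u^0_j)e^{2\pi bt})\psi_j(t)$ from \eqref{funceq} holds in $\mathcal T'$. Consequently, for $w\in\Z^2$ with $|w|\leq d$, the functional $T_{ibw}\psi_j$ lies in the span of the $4d+1$ functionals $T_{ib(d,0)}(e^{2\pi bkt}\psi_j)$, $-d\leq k\leq3d$. The same is true for the exponentials. Hence the $T_{ibw}\Psi$ with $|w|\leq d$ span a space of dimension $O(d^M)$, and so do the meromorphic functions $T_{ibw}\cZ$.

Up to constants, the latter are the functions $e(k\cdot p)Z(p+l\tau)$ with $|(k,l)|\leq d$. If $r$ translates $Z(p+l\tau)$ are independent over the rational functions in the $e(p_j)$, then this dimension is at least $crd^M$ for large $d$, with $c$ depending only on $M$. So $r$ is bounded, and $Z$ is $q$-holonomic. Replacing $b$ by $1/b$ shows that it is $\tq$-holonomic. Finally, a relation among the $Z(p+l\tau)$ with $\Z^M$-periodic coefficients is a relation among the columns of $H$, so the rank is finite.
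\end{proof}

\subsection{Computation of the rank}

Choose a nonzero $y^0\in\Z^M$ with $\xi_\alpha\cdot y^0\neq0$ for all the $\xi_\alpha$, and outside all the sets $\pr\alpha$ of dimension less than $M$. Let $\mathcal V$ be the set of cells with $y^0\in\pr\alpha$. For $\alpha\in\mathcal V$ the map $\pr$ is bijective on the span of $\alpha$, so $\alpha$ contains a unique point $w_\alpha$ over $y^0$. The image of this span under $\sigma$ is Lagrangian, hence it is the graph $\eta=A_\alpha y$ of a rational symmetric matrix. In particular $\sigma w_\alpha=(y^0,A_\alpha y^0)$, so the vectors $A_\alpha y^0$ are distinct. Put
\[
L_\alpha=\{y\in\Z^M: A_\alpha y\in\Z^M\}=\pr\bigl(\Z^{2M}\cap\operatorname{span}\alpha\bigr).
\]

\begin{lemma}\label{tropical}
We have $r_0=\sum_{\alpha\in\mathcal V}[\Z^M:L_\alpha]$.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset(\C^\times)^{2M}$, with coordinates $(x_j,x_j')$, be given by $x_j+x_j'=1$ for $j\leq J$ and $x_j'=1$ for $j>J$. In the coordinates $(y_j,\eta_j)=(\log|x_j|,-\log|x_j'|)$ its tropicalization is $Y$, with all multiplicities equal to one. The linear map \eqref{pr} corresponds to a monomial map $\mathcal X\to(\C^\times)^M$. Its fibre over $(a,\xi)$ is the solution set of \eqref{bethe}, with $z=(x_{J+1},\ldots,x_M)$.

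By \cite[Thm.~1.1]{ST}, the degree of a dominant, generically finite monomial map onto a torus is a sum over the preimages of a general point in the tropical variety. Each preimage contributes its multiplicity times the index of the image of its tangent lattice. This is the stated formula. If the map is not dominant, then $\dim\pr Y<M$ and both sides are zero.
\end{proof}

For $\alpha\in\mathcal V$ let $G_\alpha=\cU\bigl(\bigotimes_j(\psi_j)_{\rho_j}\bigr)$. The tensor product is the image under some complex $T_w$ of a nonzero tempered distribution annihilated by all the $X_{\rho_j}$. The operator $\cU$ sends that distribution to one annihilated by all $X_{(y,A_\alpha y)}$. Therefore $G_\alpha(t)$ equals $e(t\cdot A_\alpha t/2)$ times the exponential of an affine function. By \eqref{legseries}, $\cU\Psi_{\alpha,R}$ is a partial sum of a formal series
\begin{equation}\label{formal}
\sum_{k',l'\in\N^J}c_{\alpha,l'}\,\widetilde c_{\alpha,k'}\;T_{iw(k')/b}\,T_{ibw(l')}\,G_\alpha,\qquad w(l')=\sigma\Bigl(\sum_{j\leq J}l_j'\rho_j^*\Bigr),\quad c_{\alpha,0}\widetilde c_{\alpha,0}\neq0.
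\end{equation}

\begin{lemma}\label{expansion}
Let $t=t'+\lambda y^0$ with $t'$ in a bounded subset of $\C^M$. As $\lambda\to+\infty$,
\[
\cZ(t)-\sum_{\alpha\in\mathcal V}(\cU\Psi_{\alpha,R})(t)=O(e^{(C-cR)\lambda})
\]
for all large $R$, with $c,C$ independent of $R$.
\end{lemma}

\begin{proof}
Let $F=\widehat D_R(\Psi-\sum_{\alpha\in\mathcal V}\Psi_{\alpha,R})$ and $\Pi=\pr^{-1}(\R_{\geq0}y^0)$. By \eqref{pure}, $V_{h_0}\widehat D_R\Psi_{\alpha,R}$ is negligible near every vector outside the span of $\alpha$, and this span meets $\Pi$ in $\R_{\geq0}w_\alpha$. A nonzero vector of $\Pi$ lies in $P$, or on one of the rays $\R_{>0}w_\alpha$, or outside $Y$. We use \eqref{nearP} in the first case and Corollary \ref{manyvar} in the other two. It follows that $V_{h_0}F=O(e^{(C-cR)|w|})$ on an open cone $\Pi'\supset\Pi\setminus\{0\}$.

Insert this in \eqref{inversion} and use \eqref{kernel}. On $\Pi'$, either $|w|\geq c\lambda$ or the Gaussian in \eqref{kernel} is $O(e^{-c\lambda^2})$. Outside $\Pi'$ we have $|\lambda y^0-\pr w|\geq c(|w|+\lambda)$. Hence $(\cU F)(t)=O(e^{(C-cR)\lambda})$. Since $\xi_\alpha\cdot y^0\neq0$, we have $|D_R(t)|\geq1$ for large $\lambda$, and we may divide by it.
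\end{proof}

\begin{prop}\label{rankprop}
The rank of $Z$ is $r_0$.
\end{prop}

\begin{proof}
We have $H_{kl}=\kappa^nT_{(-ik/b,0)}T_{(-ibl,0)}\cZ$. Lemma \ref{expansion} gives an asymptotic expansion of each entry along $t=t'+\lambda y^0$, to all exponential orders. We first factor the matrix of these expansions.

For $w=(y,\eta)$ and $w'=(y',\eta')$ in $\Z^{2M}$ the operators $T_{ibw}$ and $T_{iw'/b}$ commute, and
\begin{equation}\label{gaussianshift}
\frac{T_{ibw}G_\alpha}{G_\alpha}=\mathrm{const}\cdot e^{-2\pi b(\eta-A_\alpha y)\cdot t},\qquad
\frac{T_{iw'/b}T_{ibw}G_\alpha}{G_\alpha}=e(-y'\cdot A_\alpha y)\,\frac{T_{iw'/b}G_\alpha}{G_\alpha}\,\frac{T_{ibw}G_\alpha}{G_\alpha}.
\end{equation}
The function $\chi_\alpha(y',y)=e(-y'\cdot A_\alpha y)$ is a nondegenerate bicharacter of $\Z^M/L_\alpha$, so it is an invertible matrix. For $\gamma\in\Z^M/L_\alpha$ put
\[
\Xi_{\alpha\gamma}(l)=G_\alpha^{-1}\sum_{l'}c_{\alpha,l'}\,T_{(-ibl,0)}T_{ibw(l')}G_\alpha,
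\]
summed over the $l'\in\N^J$ for which the $y$-part of $w(l')-(l,0)$ lies in $\gamma$. Define $\widetilde\Xi_{\alpha\gamma}(k)$ likewise, with $1/b$ and $\widetilde c_{\alpha,k'}$. By \eqref{formal} and \eqref{gaussianshift},
\begin{equation}\label{Hformal}
H_{kl}\sim\kappa^n\sum_{\alpha\in\mathcal V}\ \sum_{\gamma',\gamma\in\Z^M/L_\alpha}\widetilde\Xi_{\alpha\gamma'}(k)\;G_\alpha\,\chi_\alpha(\gamma',\gamma)\;\Xi_{\alpha\gamma}(l).
\end{equation}
By Lemma \ref{tropical} there are $r_0$ pairs $(\alpha,\gamma)$. Since $A_\alpha$ is real, $|G_\alpha|$ is an exponential function of $\lambda$.

\emph{Lower bound.} Take $t'=0$. After replacing $y^0$ by a multiple, the $\Xi_{\alpha\gamma}(l)$ are formal Laurent series in $x=e^{-2\pi b\lambda}$. Write $w_\alpha=\sum_j\epsilon_j\rho_j$ with $\epsilon_j>0$. By \eqref{gaussianshift}, the term indexed by $l'$ has order
\[
\{w(l')-(l,0),\sigma w_\alpha\}=l\cdot A_\alpha y^0+\sum_{j\leq J}l_j'\epsilon_j.
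\]
So $\Xi_{\alpha\gamma}(l)$ has order at least $l\cdot A_\alpha y^0$, with equality exactly when $-l\in\gamma$.

Suppose that $\sum\beta_{\alpha\gamma}\Xi_{\alpha\gamma}(l)=0$ for all $l$, with $\beta_{\alpha\gamma}\in\C((x))$ not all zero. The $A_\alpha y^0$ are distinct. So there is an $l^0\in\Z^M$ such that, among the cells occurring in the relation, a single $\alpha$ minimizes $l^0\cdot A_\alpha y^0$. For this $\alpha$ choose $\gamma$ with $\beta_{\alpha\gamma}$ of least order. Take $l\in-\gamma$ at bounded distance from a large multiple of $l^0$. Then the term $(\alpha,\gamma)$ has strictly smaller order than all the others, a contradiction.

Hence $\Xi$ has a nonzero minor of size $r_0$, and so has $\widetilde\Xi$. By \eqref{Hformal}, the corresponding minor of $H$ has an asymptotic expansion with a nonzero leading term. The rank $r$ of $Z$ is therefore at least $r_0$.

\emph{Upper bound.} By Proposition \ref{continuation}, $r$ is finite. Suppose that $r>r_0$, and restrict a nonzero minor of size $r$ to a generic complex line $t'+\lambda y^0$. This gives a meromorphic function $\mu(\lambda)\not\equiv0$. In any horizontal strip it is holomorphic for large $\Re\lambda$, since $\xi_\alpha\cdot y^0\neq0$. Since $r>r_0$, its asymptotic expansion vanishes by \eqref{Hformal}. So in any such strip $\mu(\lambda)=O(e^{-R\Re\lambda})$ for every $R$.

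The minors of size $r$ of a matrix of rank $r$ form a matrix of rank one. Shifting the row and column indices by $y^0$, we get
\[
\mu(\lambda+ib+i/b)\,\mu(\lambda)=\mu(\lambda+ib)\,\mu(\lambda+i/b).
\]
Let $U$ be the convolution of $\log|\mu|$ with a mollifier and with the uniform probability measure on the parallelogram spanned by $ib$ and $i/b$. Near the far end of the positive real axis, $U$ is smooth and subharmonic. By the functional equation, its mixed derivative in the directions $ib$ and $i/b$ vanishes. With $\lambda=\lambda_1+i\lambda_2$ this says that
\[
\partial_{\lambda_2}^2U=\tan^2(\arg b)\,\partial_{\lambda_1}^2U.
\]
Subharmonicity now gives $\partial_{\lambda_1}^2U\geq0$. So $U$ is convex on a real half-line, and is bounded below there by an affine function. But $U(\lambda)\leq-R\lambda+O(1)$ for every $R$. This contradiction shows that $r=r_0$.
\end{proof}

\subsection{General hyperbolic hypergeometric integrals}

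A \emph{hyperbolic hypergeometric integral} is an integral
\[
I(p)=\int_{\kappa\R^n}e\bigl(Q(x,p)/\tau\bigr)\prod_{j=1}^J\Gamma\bigl(L_j(x,p)\bigr)\,dx,\qquad p\in\C^m,
\]
where the $L_j$ are affine functions with rational linear parts, and $Q$ is a polynomial of degree at most two with rational quadratic part. Gamma functions in the denominator are covered by the reflection equation. We call $I$ \emph{convergent} if for some $p$ we have $\Re(L_j(0,p)/b)>0$ for all $j$, and the majorant of the integrand given by \eqref{asymp} decays exponentially.

\begin{cor}\label{general}
Every convergent hyperbolic hypergeometric integral extends meromorphically to $\C^m$ and has a holonomic bilinear expansion at some level.
\end{cor}

\begin{proof}
Substitute \eqref{defgamma} and replace $x$ by an integer multiple to clear denominators. This gives $I(p)=e(Q_0(p)/\tau)Z(\iota(p))$, where $Z$ is a state integral, $Q_0$ has rational quadratic part, and $\iota$ is an affine map with rational linear part whose image meets $\mathcal D$. No polar hyperplane of $Z$ meets $\mathcal D$, so none contains the image of $\iota$. By Proposition \ref{continuation}, $I$ is meromorphic and becomes entire on multiplication by a finite product of theta functions of rational affine forms.

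At a sufficiently divisible level this product is periodic, the Gaussian has rank one, and the matrix $H$ of $Z\circ\iota$ consists of restricted rows and columns of that of $Z$. So $I$ has rank at most $r_0$ at this level.

Any sufficiently large number of the relevant translates of $Z$ satisfy a linear relation with Laurent polynomial coefficients. Move off the image of $\iota$ in a generic direction and take the Taylor coefficients of lowest order. This gives a nontrivial relation of the same kind on the image. So $I$ is $q$-holonomic and $\tq$-holonomic at this level, and Lemma \ref{ranklemma} applies.
\end{proof}

\section{Hyperbolic versus trigonometric Selberg integrals}

\subsection{The hyperbolic Selberg integral of type $BC_n$}

Fix $n,s\geq1$ and put $N=2s+2$. For $u\in\C^N$ and $g\in\C$ we define
\[
S_h(u;g)=\int_{\kappa\R^n}\prod_{i<j}\frac{\Gamma(g\pm x_i\pm x_j)}{\Gamma(\pm x_i\pm x_j)}\prod_{i=1}^n\frac{\prod_{r=1}^N\Gamma(u_r\pm x_i)}{\Gamma(\pm2x_i)}\,dx
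\]
and
\[
\Delta=s(1+\tau)-(2n-2)g-\sum_{r=1}^Nu_r.
\]
In this section we assume that $u_1,\ldots,u_N$, $g$ and $\Delta$ lie in the cone $\cK=\R_{>0}+\R_{>0}\tau$. The \emph{balancing condition} is $\Delta=1+\tau$. The balanced integral with $s=3$ is the $n$-dimensional hyperbolic hypergeometric function with $E_7$-symmetry \cite{Ra}.

\begin{lemma}\label{rotate}
The integral $S_h$ converges absolutely, and the cycle $\kappa\R^n$ may be replaced by $\R^n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closed sector $\arg\kappa\leq\arg x\leq0$, and let $u\in\cK$. The function $\Gamma(u\pm x)$ has no poles in $\Sigma$. By \eqref{funceq} it equals $e((u-\omega)x/\tau)\phi(u-x)/\phi(2\omega-u-x)$. In $\Sigma$ we have $|e(-x)|\leq1$, and $e(-x/\tau)\to0$ at infinity. Hence
\[
\Gamma(u\pm x)=O\bigl(|e((u-\omega)x/\tau)|\bigr),\qquad x\in\Sigma.
\]
The case $u=2\omega$ covers $1/\Gamma(\pm x)$. At $x=\lambda v$, with $\lambda\in\Sigma$ and $v_1\geq\cdots\geq v_n\geq0$, the integrand is therefore bounded by a constant times
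\begin{equation}\label{majorant}
\prod_{i=1}^n\bigl|e\bigl(-(\Delta+2(i-1)g)x_i/\tau\bigr)\bigr|.
\end{equation}
This decays exponentially, since $\Delta,g\in\cK$. So the integral over $\lambda\R^n$ is continuous in $\lambda\in\Sigma\setminus\{0\}$, holomorphic in the interior, and constant along rays. It is therefore constant.
\end{proof}

We now write $z_i=e(x_i)$, $a_r=e(u_r)$, $t=e(g)$, and $\widetilde z_i=e(x_i/\tau)$, $\widetilde a_r=e(u_r/\tau)$, $\widetilde t=e(g/\tau)$. By \eqref{defgamma} the integrand of $S_h$ equals $\mathsf C\,e(-(s-1)x\cdot x/\tau)W(x)\widetilde W(x)$, where
\begin{align*}
W(x)&=\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1};q)_\infty}{(tz_i^{\pm1}z_j^{\pm1};q)_\infty}\prod_i\frac{(z_i^{\pm2};q)_\infty}{\prod_r(a_rz_i^{\pm1};q)_\infty},\\
\widetilde W(x)&=\prod_{i<j}\frac{(\tq\,\widetilde t\,\widetilde z_i^{\pm1}\widetilde z_j^{\pm1};\tq)_\infty}{(\tq\,\widetilde z_i^{\pm1}\widetilde z_j^{\pm1};\tq)_\infty}\prod_i\frac{\prod_r(\tq\,\widetilde a_r\widetilde z_i^{\pm1};\tq)_\infty}{(\tq\,\widetilde z_i^{\pm2};\tq)_\infty},\\
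\mathsf C&=e\Bigl(-\binom n2\bigl(B(g)-B(0)\bigr)-\frac n2\Bigl(\sum_rB(u_r)-B(0)\Bigr)\Bigr).
\end{align*}

\subsection{Theta functions and interpolation}

Let $\Theta_n$ be the space of entire $\Z^n$-periodic functions on $\C^n$ which are invariant under permutations and sign changes and satisfy
\[
f(x+\tau\epsilon_i)=e\bigl(-(s-1)(2x_i+\tau)\bigr)f(x).
\]
Here and below the $\epsilon_i$ are unit vectors. We put $\Theta_0=\C$ and $\delta(x)=\prod_i[2x_i]\prod_{i<j}[x_i\pm x_j]$.

\begin{lemma}\label{removable}
A meromorphic function $f$ with these invariance properties lies in $\Theta_n$ if $\delta f$ is entire.
\end{lemma}

\begin{proof}
The poles of $f$ are at most simple and lie on hyperplanes $2x_i\in\Lambda$ or $x_i\pm x_j\in\Lambda$. The reflection in such a hyperplane is a signed permutation followed by a translation by an element of $\Lambda^n$. It multiplies $f$ by an exponential which equals $1$ on the hyperplane. So the residue equals its own negative.
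\end{proof}

For $\mu\in\N^s$ with $|\mu|=n$, let $x(\mu)\in\C^n$ be the concatenation of the $s$ \emph{strings}
\[
(u_k,\,u_k+g,\ldots,u_k+(\mu_k-1)g),\qquad k=1,\ldots,s.
\]
Ito and Noumi \cite[Thms.~1.3 and 1.4]{IN1} prove that, for generic $u_1,\ldots,u_s$ and $g$, the space $\Theta_n$ has a unique basis $(E_\mu)_{|\mu|=n}$ with $E_\mu(x(\nu))=\delta_{\mu\nu}$. It is given by
\[
E_\mu(x)=\sum_{\epsilon_{k_1}+\cdots+\epsilon_{k_n}=\mu}\ \prod_{i=1}^n\prod_{j\neq k_i}\frac{[y_{ij}\pm x_i]}{[y_{ij}\pm y_{ik_i}]},\qquad y_{ij}=u_j+g\cdot\#\{l<i:k_l=j\},
\]
where $j$ and $k_1,\ldots,k_n$ run over $1,\ldots,s$. We define $\mathcal J(f)=\int_{[0,1]^n}fW\,dx$ and
\begin{gather*}
S_\mu=\mathcal J(E_\mu),\qquad \mathsf C_\mu=\mathsf C\,e\bigl(-(s-1)x(\mu)\cdot x(\mu)/\tau\bigr),\\
V_\mu=\sum_{\nu\in\Z^n}\tq^{\,(s-1)\nu\cdot\nu}e\bigl(-2(s-1)\nu\cdot x(\mu)/\tau\bigr)\,\widetilde W(x(\mu)+\nu).
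\end{gather*}
The function $S_\mu$ is a trigonometric Selberg integral over the torus $|z_i|=1$, and it depends only on $(a,t;q)$. The function $V_\mu$ is a very-well-poised series of type $BC_n$, and it depends only on $(\widetilde a,\widetilde t;\tq)$. Its terms vanish unless $\nu$ is nonnegative and weakly increasing along each string.

\begin{thm}\label{unbalanced}
For generic parameters we have
\[
S_h(u;g)=\sum_{\mu\in\N^s,\ |\mu|=n}\mathsf C_\mu\,V_\mu\,S_\mu.
\]
\end{thm}

\begin{proof}
Consider the series
\begin{equation}\label{defF}
F(x)=\sum_{\nu\in\Z^n}e\bigl(-(s-1)(x+\nu)\cdot(x+\nu)/\tau\bigr)\widetilde W(x+\nu).
\end{equation}
For $x$ and $u$ in compact subsets of $\C$ and $\nu\in\Z$ we have
\[
e\bigl(-(x+\nu)^2/2\tau\bigr)\bigl(\tq\,e((u\pm(x+\nu))/\tau);\tq\bigr)_\infty=O\bigl(|e((u-\omega)|\nu|/\tau)|\bigr),
\]
as one sees by reversing the first $|\nu|$ factors of the growing product. By \eqref{jacobi}, the function $[x]e(x^2/2\tau)/(\tq e(\pm x/\tau);\tq)_\infty$ is a constant multiple of $\sin(\pi x/\tau)$. So the terms of $\delta F$ are entire and obey the majorant \eqref{majorant}, with $x$ replaced by the decreasing rearrangement of the $|\nu_i|$. The series thus converges locally uniformly. This uses only $g,\Delta\in\cK$.

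The function $F$ is $\Z^n$-periodic and invariant under signed permutations. It has the quasi-periodicity of $\Theta_n$, because $\widetilde W$ is $\tau\Z^n$-periodic. By Lemma \ref{removable}, $F\in\Theta_n$, and so $F=\sum_\mu F(x(\mu))E_\mu$. By Lemma \ref{rotate} and the periodicity of $W$ we have $S_h=\mathsf C\,\mathcal J(F)$. Finally $\mathsf CF(x(\mu))=\mathsf C_\mu V_\mu$.
\end{proof}

\subsection{The balanced integral}

Let $s\geq2$. For $\beta,\mu\in\N^s$ with $\beta_s=0$ we put
\begin{align*}
P_\beta(y)&=e\bigl((s-1)y/\tau\bigr)\prod_{j=1}^{s-1}\frac{\langle y-u_j-\beta_jg\rangle}{\langle y-u_j+g\rangle}\prod_{r=s+1}^N\frac1{\langle y+u_r\rangle},\\
c_\beta(\mu)&=\prod_{1\leq k<l\leq s}\frac{\langle u_k-u_l+(\mu_k-\mu_l)g\rangle}{\prod_{i=0}^{\mu_k+\mu_l-1}\langle u_k+u_l+ig\rangle}\ \prod_{k=1}^s\prod_{i=0}^{\mu_k-1}P_\beta(u_k+ig).
\end{align*}
Note that $c_\beta(\mu)=0$ if $\mu_j>\beta_j$ for some $j<s$. For $|\beta|=n$ we define
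\[
U_\beta=\sum_{|\mu|=n}\frac{c_\beta(\mu)}{c_\beta(\beta)}\,V_\mu.
\]

\begin{thm}\label{balanced}
For generic parameters with $\Delta=1+\tau$ we have
\[
S_h(u;g)=\sum_{\beta\in\N^s,\ |\beta|=n,\ \beta_s=0}\mathsf C_\beta\,U_\beta\,S_\beta,
\]
and $U_\beta$ depends only on $(\widetilde a,\widetilde t;\tq)$.
\end{thm}

\begin{proof}
We use the coboundary operator with which Ito and Noumi \cite[\S 3]{IN2} reduce their interpolation basis for elliptic integrals. For $y\in\C$ and $x'\in\C^{n-1}$ let
\begin{align*}
A(y;x')&=e\bigl((s-1)y\bigr)\frac{\prod_r[y+u_r]}{[2y]}\prod_{j=1}^{n-1}\frac{[y+g\pm x_j']}{[y\pm x_j']},\\
\widetilde A(y;x')&=e\bigl(-(s-1)y/\tau\bigr)\frac{\prod_r\langle y+u_r\rangle}{\langle2y\rangle}\prod_{j=1}^{n-1}\frac{\langle y+g\pm x_j'\rangle}{\langle y\pm x_j'\rangle}.
\end{align*}
The first function is $1$-periodic, and the second is $\tau$-periodic, in each variable. By \eqref{jacobi} and the balancing condition,
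\begin{equation}\label{AA}
\widetilde A(y;x')=\mathrm{const}\cdot e\bigl((s-1)y^2/\tau\bigr)A(y;x').
\end{equation}
For $f\in\Theta_{n-1}$ put
\[
(\nabla f)(x)=\sum_{i=1}^n\bigl(A(x_i;x_{\hat\imath})+A(-x_i;x_{\hat\imath})\bigr)f(x_{\hat\imath}),
\]
where $x_{\hat\imath}$ is $x$ with $x_i$ omitted. By \eqref{AA} and Lemma \ref{removable}, $\nabla f\in\Theta_n$.

Up to a factor independent of $z_i$, the product $A(x_i;x_{\hat\imath})W(x)$ equals
\[
z_i^{-1}(1-z_i^{-2})\prod_r\frac{(q/a_rz_i;q)_\infty}{(a_r/z_i;q)_\infty}\prod_{j\neq i}\bigl(1-z_j^{\pm1}/z_i\bigr)\frac{(qz_j^{\pm1}/tz_i;q)_\infty}{(tz_j^{\pm1}/z_i;q)_\infty}.
\]
For $|z_j|=1$ ($j\neq i$) this is holomorphic in $|z_i|\geq1$ and vanishes at infinity. So its integral over $x_i\in[0,1]$ is zero. As $W$ is even, it follows that $\mathcal J(\nabla f)=0$.

Next we evaluate $\nabla f$ at $x=x(\mu)$. Every $A(-x_i;x_{\hat\imath})$ vanishes there: it contains the factor $[u_k-x_i]$ if $x_i$ begins the $k$th string, and $[g+x_{i-1}-x_i]$ otherwise. The function $A(x_i;x_{\hat\imath})$ contains the vanishing factor $[x_i+g-x_{i+1}]$ unless $x_i$ ends a string. So for $|\nu|=n-1$,
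\[
\nabla E_\nu=\sum_{k=1}^sA(y_k;x(\nu))E_{\nu+\epsilon_k},\qquad y_k=u_k+\nu_kg.
\]
Apply $\mathcal J$ and use \eqref{AA}. We find that $c(\mu)=\mathsf C_\mu S_\mu$ solves the recurrence
\begin{equation}\label{recurrence}
\sum_{k=1}^s\widetilde A(y_k;x(\nu))\,c(\nu+\epsilon_k)=0,\qquad|\nu|=n-1.
\end{equation}

Each $c_\beta$ with $|\beta|=n$ is also a solution. Indeed, the products along the strings telescope to give
\[
\widetilde A(y_k;x(\nu))=\frac{e(-(s-1)y_k/\tau)}{\langle g\rangle}\prod_{l\leq s}\langle y_k-u_l+g\rangle\prod_{r>s}\langle y_k+u_r\rangle\prod_{l\neq k}\frac{\langle y_k+y_l\rangle}{\langle y_k-y_l+g\rangle},
\]
and hence
\[
\widetilde A(y_k;x(\nu))\,c_\beta(\nu+\epsilon_k)=\frac{c_\beta(\nu)}{\langle g\rangle}\,\frac{Q(y_k)}{\prod_{l\neq k}\langle y_k-y_l\rangle},\qquad Q(y)=\langle y-u_s+g\rangle\prod_{j<s}\langle y-u_j-\beta_jg\rangle.
\]
The $s$ displayed zeros of $Q$ have the same sum as the $y_l$. So $Q(y)/\prod_l\langle y-y_l\rangle$ is elliptic, and its residues add up to zero. This proves \eqref{recurrence} for $c_\beta$.

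For generic parameters $\widetilde A(y_s;x(\nu))\neq0$. By induction on $\mu_s$, a solution of \eqref{recurrence} is then determined by its values at $\mu_s=0$. Among the $\mu$ with $|\mu|=n$ and $\mu_s=0$, the value $c_\beta(\mu)$ is nonzero exactly for $\mu=\beta$. Therefore
\[
\mathsf C_\mu S_\mu=\sum_\beta\frac{c_\beta(\mu)}{c_\beta(\beta)}\,\mathsf C_\beta S_\beta,
\]
and substitution in Theorem \ref{unbalanced} gives the formula. Finally, the ratios of the coefficients in \eqref{recurrence} are $\tau$-periodic in $g$ and in each $u_r$. By uniqueness, so is $c_\beta(\mu)/c_\beta(\beta)$.
\end{proof}

\begin{remark}
For $s=3$ the sum in Theorem \ref{balanced} has $n+1$ terms. If moreover $n=1$, then $S_\beta$ is a theta multiple of the integral $S_t$ of \cite{BRS}, and $U_\beta$ is a sum of two very-well-poised ${}_{10}\phi_9$ series. This is the expansion of \cite[Thm.~6.1]{BRS}. The case $n=1$, $s=2$ of Theorem \ref{unbalanced} is the expansion of the hyperbolic Euler integral \cite[Cor.~6.3]{BRS}.
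\end{remark}

\section{Optimality of the expansions of type $BC_n$}

Fix $\Delta\in\cK$ with $s(1+\tau)-\Delta\in\cK$. By Corollary \ref{general}, $S_h$ is meromorphic on the hyperplane $\mathcal G_\Delta$ of all $(u,g)$ with this value of $\Delta$. For fixed $g$ we regard it as a function of $u$. The notions of Section 2 apply, with $\Z^m$ replaced by the lattice $L=\{k\in\Z^N:\sum_rk_r=0\}$. We consider two cases, and set
\[
m=s\quad\text{if }\Delta\notin\Lambda,\qquad\qquad m=s-1\quad\text{if }\Delta=1+\tau.
\]

\begin{thm}\label{optimal}
For all $g$ outside a countable set, $S_h(\,\cdot\,;g)$ has rank $\binom{n+m-1}{n}$ at every level. Hence no bilinear expansion, at any level, has fewer terms than that of Theorem \ref{unbalanced} \textup{(}if $\Delta\notin\Lambda$\textup{)} or Theorem \ref{balanced} \textup{(}if $\Delta=1+\tau$\textup{)}.
\end{thm}

We prove the lower bound by degenerating $S_h$ to a power of the univariate integral.

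\subsection{The univariate integral}

In this subsection $n=1$, and $u$ lies on the hyperplane $\sum_ru_r=s(1+\tau)-\Delta$. We write $I(u)$ for $S_h$, and we indicate the parameters in $F_u$ and $\mathcal J_u$. Put $\Phi_j(u)=F_u(u_j)$ for $j=1,\ldots,s$.

\begin{lemma}\label{independent}
For almost every $u$ and every $d\geq1$, the $s$ functions $k\mapsto\Phi_j(u+k)$ on $dL$ are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Put $\alpha_r=e(-u_r/\tau)$ and $\zeta=e(-\Delta/\tau)$, so that $|\zeta|<1$. By \eqref{defF},
\[
\Phi_j(u)=e\Bigl(-\frac{(s-1)u_j^2}\tau\Bigr)\frac{\prod_r(\tq\alpha_j/\alpha_r,\,\tq/\alpha_j\alpha_r;\tq)_\infty}{(\tq\alpha_j^{\pm2};\tq)_\infty}
\sum_{\nu\geq0}\frac{1-\alpha_j^2\tq^{2\nu}}{1-\alpha_j^2}\prod_r\frac{(\alpha_j\alpha_r;\tq)_\nu}{(\tq\alpha_j/\alpha_r;\tq)_\nu}\,\zeta^\nu.
\]
After a shift by an element of $dL$ we may assume that $|\alpha_i\alpha_{s+i}|<|\tq|$ for $i\leq s$. Now shift $u$ by $k=\lambda(1,\ldots,s,-1,\ldots,-s,0,0)$, and let $\lambda\to\infty$ in $d\N$. This multiplies $\alpha_r$ by $\tq^{k_r}$.

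In the terms of the series, all factors tend to $1$ uniformly in $\nu$, except for $\zeta^\nu$ and
\[
\frac{(\alpha_j\alpha_{s+i}\tq^{\lambda(j-i)};\tq)_\nu}{(\tq\alpha_j\alpha_i^{-1}\tq^{\lambda(j-i)};\tq)_\nu},\qquad j\leq i\leq s.
\]
For generic $u$ these quotients are bounded uniformly in $\nu$ and $\lambda$, because $|\alpha_i\alpha_{s+i}|<|\tq|$. For $i>j$ they tend to $(\alpha_i\alpha_{s+i}/\tq)^\nu$. By dominated convergence and the $q$-binomial theorem, the series tends to $(\alpha_j\alpha_{s+j}\zeta_j;\tq)_\infty/(\zeta_j;\tq)_\infty\neq0$, where $\zeta_j=\zeta\prod_{j<i\leq s}(\alpha_i\alpha_{s+i}/\tq)$.

For the prefactor we use that $|(y\tq^{-l};\tq)_\infty|\asymp|y|^l|\tq|^{-l(l+1)/2}$ as $l\to\infty$, if $y\notin\tq^\Z$. We obtain
\[
\log|\Phi_j(u+k)|=A_j\lambda^2+B_j\lambda+O(1),
\]
where the $A_j$ are constants and the $B_j$ are affine functions of the $\log|\alpha_r|$. In $B_j$ the coefficient of $\log|\alpha_{s+i}|$, for $i\leq s$, is $-\max(j-i,0)$, and that of $\log|\alpha_N|$ is $-j$. Raising the first and lowering the second by the same amount preserves the hyperplane, and changes $B_j$ at the rate $\min(i,j)$. The matrix $(\min(i,j))_{i,j\leq s}$ is invertible. So the $B_j$ are linearly independent over $\mathbb Q$ for almost every $u$. Distinct monomials in the $\Phi_j(u+k)$ then have distinct orders of growth, and are linearly independent.
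\end{proof}

\begin{prop}\label{power}
For every integer $n'\geq1$, the function $I^{n'}$ has rank $\binom{n'+m-1}{n'}$ at every level.
\end{prop}

\begin{proof}
The functional $\mathcal J_u$ continues meromorphically to all $u$ by deforming the unit circle, and $I(u)=\mathsf C(u)\mathcal J_u(F_u)$ holds on the whole hyperplane. For $k,l\in L$ we have $\mathsf C(u+k+l\tau)\mathsf C(u)=\mathsf C(u+k)\mathsf C(u+l\tau)$. Hence
\begin{equation}\label{Hone}
H_{kl}=I(u+k+l\tau)=\frac{\mathsf C(u+k)\mathsf C(u+l\tau)}{\mathsf C(u)}\,\mathcal J_{u+l\tau}(F_{u+k}).
\end{equation}

We claim that, for generic $u$, the functionals $\mathcal J_{u+l\tau}$ on the $s$-dimensional space $\Theta_1$ span a space of dimension $m$. In the balanced case they all annihilate $\nabla1$, since a shift of $u$ by $\tau L$ only rescales this nonzero function. So the dimension is at most $m$ in both cases.

For the lower bound we use Gustafson's integral \cite{Gu},
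\[
\int_{[0,1]^s}\prod_{i<j}(z_i^{\pm1}z_j^{\pm1};q)_\infty\prod_{i=1}^s\frac{(z_i^{\pm2};q)_\infty}{\prod_{r=1}^{2s+2}(a_rz_i^{\pm1};q)_\infty}\,dx=\frac{2^ss!}{(q;q)_\infty^s}\,\frac{(a_1\cdots a_{2s+2};q)_\infty}{\prod_{r<r'}(a_ra_{r'};q)_\infty},\qquad|a_r|<1.
\]
Consider the pairing $\mathcal J_u(Pf)$ between $f\in\Theta_1$ and the polynomials $P$ in $z+z^{-1}$ of degree less than $s$. For a basis $(f_i)$ of $\Theta_1$, the determinant $\det(f_i(x_j))$ is a nonzero multiple of $\prod_{i<j}[x_i\pm x_j]$. So by Andr\'eief's identity the determinant of the pairing is a nonzero multiple of Gustafson's integral.

By meromorphic continuation, the pairing is nondegenerate at $u'=u-(m-1)\tau\epsilon_1$. Indeed, there $\prod_ra_r'$ equals $qe(-\Delta)\notin q^\Z$ in the first case and $q$ in the second. The polynomials
\[
P_i=(a_1'z^{\pm1};q)_{m-1-i}\,(a_2'z^{\pm1};q)_i,\qquad 0\leq i<m,
\]
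are linearly independent, and $\mathcal J_{u'}(P_if)=\mathcal J_{u+i(\epsilon_2-\epsilon_1)\tau}(f)$. This proves the claim.

The coordinates of $F_{u+k}$ in the interpolation basis at $u$ are the $\Phi_j(u+k)$. By \eqref{Hone} and Lemma \ref{independent}, for almost every $u$ the functions $k\mapsto H_{kl}$ span a space of dimension $m$, and a basis of this space satisfies no homogeneous polynomial relation on $dL$.

The same holds for the functions $l\mapsto H_{kl}$. Indeed, \eqref{defgamma} and \eqref{funceq} give $\overline{\Gamma(x;\tau)}=\Gamma(\bar x/\bar\tau;1/\bar\tau)$. The map $x\mapsto\bar x/\bar\tau$ preserves our hypotheses on $\Delta$ and interchanges the roles of $k$ and $l$.

So $H_{kl}=\sum_{j=1}^m\widetilde v_j(k)v_j(l)$ for bases $(\widetilde v_j)$ and $(v_j)$ of these two spaces, and
\[
H_{kl}^{n'}=\sum_{\gamma\in\N^m,\ |\gamma|=n'}\binom{n'}{\gamma}\widetilde v(k)^\gamma v(l)^\gamma.
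\]
Both families of monomials are linearly independent on $dL$. This gives the stated rank.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

Put $r=\binom{n+m-1}{n}$. Write Theorem \ref{unbalanced}, respectively Theorem \ref{balanced}, as a sum $S_h=\sum_\mu\widetilde f_\mu S_\mu$ of $r$ terms. The $\widetilde f_\mu$ are meromorphic on the part of $\mathcal G_\Delta$ where $g\in\cK$. By analytic continuation the identity holds on the $L$-invariant subset where in addition all $\Im u_j>0$. There the column $(S_h(u+k;g))_{k\in L}$ lies in the span of the columns $(\widetilde f_\mu(u+k;g))_{k\in L}$. This is expressed by the vanishing of minors, so it holds over the meromorphic functions without restriction on $u$. A shift of $u$ by $\tau L$ multiplies each of the latter columns by a factor independent of $k$. So all columns of $H$ lie in their span, and all minors of $H$ of size $r+1$ vanish on $\mathcal G_\Delta$.

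For the lower bound, take $(u,0)\in\mathcal G_\Delta$ with all $u_j\in\cK$. Approach it in $\mathcal G_\Delta$ along a line on which $g=\varepsilon b$ and $\varepsilon\downarrow0$. For $x=\kappa v$ with $v$ real and nonzero, the quotient $\Gamma(g\pm x)/\Gamma(\pm x)$ tends to $1$. For $|v|\leq1$ it is $v^2/(v^2+\varepsilon^2)$ times a bounded function, and for $|v|\geq1$ it is $O(e^{2\pi\varepsilon|v|})$, uniformly in $\varepsilon$. By dominated convergence, $S_h$ tends to $I(u)^n$. So $g=0$ is not a polar hyperplane of $S_h$, and the restriction of $S_h$ to it is $I^n$.

By Proposition \ref{power}, for each $d$ some minor of size $r$ with indices in $dL$ is a nonzero meromorphic function on $\mathcal G_\Delta$. Only countably many hyperplanes $g=\mathrm{const}$ lie in the zero divisor of one of these minors or in the polar divisor of $S_h$. For all other $g$ the rank is $r$ at every level. The last assertion of the theorem is Lemma \ref{ranklemma}\,a). \qed

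\begin{remark}
The proof shows that the matrix $(\widetilde f_\mu(u+k;g))_{k,\mu}$ has full rank $r$. By Cramer's rule the $r$ integrals $S_\mu$ extend meromorphically to all $u$. So the formulas of Section 4 are bilinear expansions in the global sense of Section 2, at a suitable level, and they attain the lower bound.
\end{remark}

\end{document}
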